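\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}
\title[The universal Conley index]{The universal Conley index for discrete multivalued dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Batko and Mrozek defined a cohomological Conley index for discrete multivalued dynamical systems by means of weak index pairs. We determine how much of the homotopy Conley index exists in their setting. The index associated with a homotopy functor extends to a continuation invariant of multivalued systems if and only if the functor inverts Vietoris maps. For maps into a complex $K$, and finite-dimensional phase spaces, the extension exists if and only if $\pi_1K$ is elementary solvable. In $\R^d$ one suspension recovers the whole homotopy index and reduces acyclic maps to continuous ones. Without suspension such a reduction is possible if and only if $d\le2$.
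\end{abstract}
\maketitle

\section{Introduction}
Multivalued maps arise when a dynamical system is known only through numerical enclosures or samples. Information is passed from such a map to the unknown system by an invariant which does not change under continuation. For an isolated invariant set $S$ of a continuous map $f$ the basic invariant is the homotopy Conley index $h(S,f)$ of Szymczak \cite{Sz}. It is a shift equivalence class of pointed maps up to homotopy \cite{FR}, and the cohomological index is obtained from it by applying a functor.

The cohomological index of multivalued maps goes back to Kaczynski and Mrozek \cite{KM}, who needed a strong form of isolation. Batko and Mrozek \cite[Theorem 6.4]{BM} proved that it is well defined under the sole condition
\begin{equation}\label{eq:iso}
\Inv N\subset\Int N .
\end{equation}
Their theorem covers acyclic maps and, more generally, maps determined by morphisms. Continuation and further properties were established in \cite{B17,B22}, and the index of a convex-valued map was compared with that of its continuous approximations in \cite{BMMP}. These results are cohomological. Stolot \cite{S06,S07} constructed homotopy indices for strongly isolated invariant sets, and found sets which are detected by her index over a base but not by the index of \cite{KM}. Her work is the closest predecessor of our Section~\ref{sec:def}.

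In this paper we find exactly which part of $h(S,f)$ extends to multivalued systems under condition \eqref{eq:iso}. Every homotopy functor $E$ gives an index $C_E$ of continuous maps. We prove that $C_E$ extends to a continuation invariant of multivalued systems if and only if $E$ inverts Vietoris maps (Theorem~\ref{thm:main}). The extension is computed from any weak index pair (Theorem~\ref{thm:ind}) and is characterized by two axioms (Theorem~\ref{thm:uni}). In particular, there is a universal index, and the theorem of Batko and Mrozek is the case of cohomology.

Two concrete results follow. First, the index given by homotopy classes of maps into a connected complex $K$ extends to finite-dimensional phase spaces if and only if $\pi_1K$ can be built from abelian groups by extensions and directed unions (Theorem~\ref{thm:K}). These nonabelian indices detect invariant sets whose cohomological and stable homotopy indices vanish (Example~\ref{ex:waz}).

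Second, multiply an acyclic map of $\R^d$ by $t\mapsto2t$. Then each of its isolated invariant sets continues to an isolated invariant set of a continuous map, canonical up to single-valued continuation (Theorem~\ref{thm:model}). Thus every continuation invariant of continuous maps, including $h$, extends after one suspension. The suspension can be omitted exactly when $d\le2$. Indeed, for $d\ge3$ acyclic maps have continuum many continuation classes, and only countably many of them contain a continuous map (Theorem~\ref{thm:many}).

Section~\ref{sec:mot} shows that $h$ itself does not extend, and Section~\ref{sec:pre} fixes the terminology. We construct the index in Section~\ref{sec:def} and prove its universality in Section~\ref{sec:uni}. Maps into a complex are studied in Section~\ref{sec:K} and Euclidean phase spaces in Section~\ref{sec:model}. The paper ends with examples.

\section{Acyclic continuation: a motivating example}\label{sec:mot}
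Two continuous maps with different homotopy indices may be selectors of one acyclic map.

\begin{ex}\label{ex:mot}
Let $d\ge4$. There is an acyclic compact polyhedron $A\subset\R^d$ with $\pi_1A\ne1$, because the punctured Poincar\'e sphere embeds in $\R^4$ \cite{Z}. Take regular neighbourhoods $N,V$ of $A$ with $N\subset\Int V$, and a cube $B\supset V$. Put $F(x):=A$ for $x\in\Int V$ and $F(x):=B$ otherwise. Let $f_0:\R^d\to B$ extend a retraction $V\to A$, and let $f_1$ be constant with value in $A$.

The family equal to $f_0$ for $t<\frac12$, to $F$ for $t=\frac12$ and to $f_1$ for $t>\frac12$ is upper semicontinuous. Its values are acyclic polyhedra, and $N$ is isolating for all $t$. For both $f_0$ and $f_1$ the pair $(N,\emptyset)$ is an index pair. On $N$ the first map is homotopic to the identity and the second is constant. If their homotopy indices were equal, the identity of $N$ would factor up to homotopy through a finite set. This contradicts $\pi_1N\neq1$.
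\end{ex}

Hence a part of $h$ is lost in any theory which has the continuation property.

\section{Preliminaries}\label{sec:pre}
All spaces other than CW complexes are metrizable, and phase spaces are locally compact. We put $I:=[0,1]$ and use Alexander--Spanier cohomology, by default with integer coefficients. A nonempty compactum is \emph{acyclic} if its reduced cohomology vanishes. A \emph{Vietoris map} is a proper surjection with acyclic fibres. By the Vietoris--Begle theorem it induces isomorphisms in cohomology. Hence preimages of acyclic sets under Vietoris maps are acyclic, and compositions of Vietoris maps are Vietoris.

\begin{df}[cf. \cite{G}]
A \emph{system} on $X$ is a pair $F=(p,q)$ of continuous maps $p,q:\Gamma\to X$, where $p$ is Vietoris. We write $F(x):=q(p^{-1}(x))$.
\end{df}

These are the maps determined by morphisms used in \cite{BM}. An \emph{acyclic map}, that is, an upper semicontinuous (usc) map with acyclic values, is regarded as the system formed by the two projections of its graph.

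A \emph{solution} is a sequence with $x_{n+1}\in F(x_n)$. The set $\Inv N=\Inv(N,F)$ consists of the terms of all solutions in $N$ indexed by $\Z$. A compact set $N$ satisfying \eqref{eq:iso} is an \emph{isolating neighbourhood} of the \emph{isolated invariant set} $S=\Inv N$.

\begin{df}[{\cite[Definition 4.7]{BM}}]
Compact sets $P_2\subset P_1\subset N$ form a \emph{weak index pair} $P$ in $N$ if
\[
F(P_i)\cap N\subset P_i\ \ (i=1,2),\quad \Inv N\subset\Int(P_1\setminus P_2),\quad P_1\setminus P_2\subset\Int N .
\]
\end{df}

The remaining axiom of \cite{BM}, namely $P_1\cap\cl(F(P_1)\setminus P_1)\subset P_2$, follows because $\Int N$ misses $F(P_1)\setminus P_1$. All these notions depend only on the closed relation $R:=\{(x,y)\in N\times N\mid y\in F(x)\}$, and they make sense for every closed relation on $N$. By \cite[Theorem 4.12]{BM}, a weak index pair exists whenever $N$ is isolating for such a relation. Let $R^\varepsilon$ denote the closed $\varepsilon$-neighbourhood of $R$ in $N\times N$.

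\begin{lm}[{cf. \cite[Theorem 3.2]{BMMP}}]\label{lm:stab}
For every open $W\supset\Inv N$ there are $\varepsilon>0$ and $k\ge1$ such that $x_0\in W$ for each solution $x_{-k},\dots,x_k$ of $R^\varepsilon$.
\end{lm}
\begin{proof}
Otherwise take counterexamples with $\varepsilon=1/k$. A diagonal subsequence converges to a solution of $R$ indexed by $\Z$ with $x_0\notin W$.
\end{proof}

A \emph{homotopy} of systems consists of a Vietoris map $p:\Gamma\to X\times I$ and a map $q:\Gamma\to X$. Restricting it over $X\times\{t\}$ gives a system $F_t$. If $N$ is isolating for all $F_t$, we call $(\Inv(N,F_0),F_0)$ and $(\Inv(N,F_1),F_1)$ related. The equivalence relation so generated is called \emph{continuation}. We speak of \emph{acyclic} or \emph{single-valued} continuation if only acyclic or only continuous maps on $X\times I$ are allowed.

We shall often pass to \emph{selectors}. If $G\subset F$ are acyclic maps and $N$ is isolating for $F$, then $F_0:=F$ and $F_t:=G$ for $t>0$ define an acyclic continuation.

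Endomorphisms $f,g$ in a category are \emph{shift equivalent} if there are morphisms $r,s$ and $m\ge0$ with $rf=gr$, $sg=fs$, $sr=f^m$ and $rs=g^m$. Functors preserve this relation, and $rs$ is always shift equivalent to $sr$.

\section{Definition of the Conley index}\label{sec:def}
Let $P$ be a weak index pair in $N$ for $F=(p,q)$. The pointed compactum $P_1/P_2$ is the one-point compactification of $P_1\setminus P_2$. Since this set lies in $\Int N$, the quotient map extends to a continuous map
\[
c:P_1\cup(X\setminus\Int N)\to P_1/P_2
\]
which sends $X\setminus\Int N$ to the base point. Moreover, $q$ maps $p^{-1}(P_i)$ into $P_i\cup(X\setminus\Int N)$. Therefore $p$ and $cq$ induce pointed maps
\[
p_P,\,q_P:\ p^{-1}(P_1)/p^{-1}(P_2)\to P_1/P_2 ,
\]
and $p_P$ is Vietoris. For a continuous map $f$ we have $p_P=\id$, and we write $f_P:=q_P$.

The next lemma is classical in substance \cite{RS,Sz,FR}; see also \cite{Mo}. We give a proof which covers weak index pairs.

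\begin{lm}\label{lm:single}
Let $f$ be continuous, and let $P,Q$ be weak index pairs in two isolating neighbourhoods of $S$. Then $f_P$ and $f_Q$ are shift equivalent as pointed maps.
\end{lm}
\begin{proof}
Put $U:=P_1\setminus P_2$, $V:=Q_1\setminus Q_2$ and $x_n:=f^n(x)$. The sets
\[
U_0:=\{x\mid x_0,\dots,x_{2k}\in U\},\qquad V_0:=\{x\mid x_0,\dots,x_{2k}\in V\}
\]
are open in $U$ and $V$, respectively, by the continuity of $f_P$ and $f_Q$. By Lemma~\ref{lm:stab} we can fix $k$ so that $f^k(U_0)\subset V$ and $f^k(V_0)\subset U$. Then $D:=U_0\cap f^{-k}(V_0)$ is open in $U$.

Let $r:P_1/P_2\to Q_1/Q_2$ equal $f^{3k}$ on $D$ and send all other points to the base point. For compact $C\subset V$ the set $C':=(f_Q^{2k})^{-1}(C)\subset V_0$ is compact, and hence so is
\[
r^{-1}(C)=(f_P^{2k})^{-1}(f^k(C'))\cap f^{-k}(C').
\]
Thus $r$ is continuous. Define $s$ in the same way with $P$ and $Q$ exchanged.

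By the choice of $k$, both $rf_P$ and $f_Qr$ send $x$ to $x_{3k+1}$ if $x_0,\dots,x_{2k+1}\in U$ and $x_k,\dots,x_{3k+1}\in V$, and to the base point otherwise. Likewise, $sr$ sends $x$ to $x_{6k}$ if
\[
x_0,\dots,x_{2k}\in U,\quad x_k,\dots,x_{5k}\in V,\quad x_{4k},\dots,x_{6k}\in U,
\]
and to the base point otherwise. This condition is equivalent to $x_0,\dots,x_{6k}\in U$. Hence $sr=f_P^{6k}$. The other two identities follow by symmetry.
\end{proof}

The proof also applies when $Q$ is a filtration pair of \cite{FR}, so $f_P$ represents $h(S,f)$. For a functor $E$ on the category of pointed compacta, let $C_E(S,f)$ be the shift equivalence class of $E(f_P)$. Contravariant functors are treated as functors into the opposite category.

\begin{df}
We call $E$ a \emph{Vietoris functor} if it sends pointed Vietoris maps to isomorphisms. In this case the \emph{index map} of a weak index pair $P$ is the endomorphism
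\[
I_P:=E(q_P)\,E(p_P)^{-1}
\]
of $E(P_1/P_2)$. Its shift equivalence class is the \emph{Conley index} $C_E(S,F)$.
\end{df}

A Vietoris functor identifies pointed homotopic maps, since the projection of a reduced cylinder is Vietoris.

\begin{thm}\label{thm:ind}
Let $E$ be a Vietoris functor and $S$ an isolated invariant set of a system $F$.
\begin{itemize}
\item[(i)] $C_E(S,F)$ depends neither on the isolating neighbourhood nor on the weak index pair.
\item[(ii)] $C_E$ is invariant under continuation.
\item[(iii)] $C_E(\emptyset,F)$ is the class of the identity of $E(\mathrm{point})$.
\item[(iv)] Let $Y\subset X$ be closed, and let $F(Y)\cup F(N)\subset Y$ for an isolating neighbourhood $N$ of $S$. Then $C_E(S,F)=C_E(S,F|_Y)$.
\end{itemize}
\end{thm}
\begin{proof}
(i) We pass to the space of forward solutions
\[
\hat X:=\{(\gamma_0,\gamma_1,\dots)\mid\gamma_n\in\Gamma,\ q(\gamma_n)=p(\gamma_{n+1})\}.
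\]
Let $\sigma$ be the shift of $\hat X$, let $e(\gamma):=\gamma_0$, and put $\pi:=pe$. Then $\pi\sigma=qe$. The space $\hat X$ is the inverse limit of the spaces of finite strings, and each bonding map is a pull-back of $p$. By the continuity of cohomology, $\pi$ is a Vietoris map. In particular, $\hat X$ is locally compact.

The map $\pi$ sends solutions of $\sigma$ to solutions of $F$. Hence, if $N$ isolates $S$, then $\pi^{-1}(N)$ isolates
\[
\hat S:=\Inv(\pi^{-1}(S),\sigma),
\]
a set which does not depend on $N$. For the same reason $\hat P:=(\pi^{-1}(P_1),\pi^{-1}(P_2))$ is a weak index pair for $\sigma$. The maps $\pi_P,e_P$ induced on the quotients satisfy $p_Pe_P=\pi_P$ and $q_Pe_P=\pi_P\sigma_{\hat P}$. Therefore
\[
I_P\,E(\pi_P)=E(q_P)E(e_P)=E(\pi_P)\,E(\sigma_{\hat P}).
\]
Since $\pi_P$ is Vietoris, $I_P$ is conjugate to $E(\sigma_{\hat P})$. Lemma~\ref{lm:single} now gives (i), together with
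\begin{equation}\label{eq:hat}
C_E(S,F)=C_E(\hat S,\sigma).
\end{equation}

(ii) Let $(p,q)$ be a homotopy with $N$ isolating for all $F_t$. Fix $t_0$ and let $R$ be the relation of $F_{t_0}$ on $N$. By Lemma~\ref{lm:stab}, $N$ is isolating for some $R^\varepsilon$. Take a weak index pair $P$ for $R^\varepsilon$. By compactness, the relation of $F_t$ lies in $R^\varepsilon$ for all $t$ in a closed interval $J$ which is a neighbourhood of $t_0$ in $I$.

Restrict $p,q$ to $p^{-1}(X\times J)$ and compose $p$ with the projection onto $X$. This gives a system $F_J$ with values $\bigcup_{t\in J}F_t(x)$. The pair $P$ is a weak index pair for $F_J$ and for each $F_t$, $t\in J$. The maps $p_P,q_P$ of $F_t$ are the restrictions of those of $F_J$ to one and the same subspace, so the two index maps coincide. Thus the index is locally constant in $t$.

(iii) Take $N=\emptyset$.

(iv) The pair $Q:=(P_1\cap Y,P_2\cap Y)$ is a weak index pair for $F|_Y$ in $N\cap Y$. Let $i:Q_1/Q_2\to P_1/P_2$ be the inclusion. We have $q_P=iq'$ for some map $q'$. With $b:=E(q')E(p_P)^{-1}$ we get $I_P=E(i)b$ and $I_Q=bE(i)$.
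\end{proof}

For continuous maps the proof of (iv) needs no assumption on $E$.

Let $E$ be reduced cohomology. The map $c$ restricts to the quotient map on $P_1$, so it induces the inverse of the excision isomorphism in \cite[Definition 6.2]{BM}. Hence $I_P$ is the index map defined there. Shift equivalent endomorphisms have isomorphic Leray reductions, so Theorem~\ref{thm:ind} contains \cite[Theorem 6.4]{BM}.

\section{Universality of the Conley index}\label{sec:uni}
We call $E$ a \emph{homotopy functor} if it inverts every pointed map which is a homotopy equivalence after forgetting the base points.

The index $h$, and hence its image under any functor, comes from a homotopy functor. To see this, send $A$ to $A\vee I$, glued at $0$ and based at $1$, in the pointed homotopy category. This is a homotopy functor because the new base point is nondegenerate. The index map $u:A\to A$ of a filtration pair collapses a neighbourhood of the base point \cite[Theorem 3.8]{FR}. Take $\lambda:A\to I$ supported in the interior of this neighbourhood and equal to $1$ at the base point. Let $s:A\to A\vee I$ equal $\lambda$ on the support of $\lambda$ and $u$ elsewhere, and let $r:A\vee I\to A$ collapse $I$. Then $rs=u$. Moreover, $sr\simeq u\vee\id$, by the homotopy equal to $\tau\lambda$ on the support, to $t\mapsto\max(t,\tau)$ on $I$ and to $u$ elsewhere. So the index of this functor is $h$.

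Our main result is the following.

\begin{thm}\label{thm:main}
For a homotopy functor $E$ the following are equivalent.
\begin{itemize}
\item[(i)] The index $C_E$ of continuous maps extends to a continuation invariant of isolated invariant sets of all systems.
\item[(ii)] Isolated invariant sets of continuous maps of a compactum have the same index $C_E$ whenever they are related by acyclic continuation.
\item[(iii)] $E$ is a Vietoris functor.
\end{itemize}
\end{thm}
\begin{proof}
Theorem~\ref{thm:ind} gives (iii)$\Rightarrow$(i), and (i)$\Rightarrow$(ii) is clear. Assume (ii).

\emph{Step 1.} Let $f:Z\to Z$ and $g:Z'\to Z'$ be maps of compacta, and let $\rho:Z\to Z'$ be a Vietoris map with $\rho f=g\rho$. Let $N'$ be isolating for $g$, so that $N:=\rho^{-1}(N')$ is isolating for $f$. We claim that
\begin{equation}\label{eq:semi}
C_E(\Inv N,f)=C_E(\Inv N',g).
\end{equation}

Let $X$ be the mapping cylinder of $\rho$, with retraction $r:X\to Z'$ and height $\eta:X\to I$, where $Z'$ lies at height $1$. The map $(r,\eta):X\to Z'\times I$ is Vietoris. So each continuous $\varphi:I\to I$ gives an acyclic map
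\[
F_\varphi(x):=(r,\eta)^{-1}\bigl(g(r(x)),\varphi(\eta(x))\bigr),
\]
and homotopies of $\varphi$ give acyclic homotopies. The set $L:=r^{-1}(N')$ is isolating for all $F_\varphi$. Through constant functions we deform $\varphi\equiv1$, for which $F_\varphi=gr$, to $\varphi\equiv0$. At that moment the invariant part of $L$ equals that of $M:=N\times[0,\frac12]$.

Next use $\varphi(s)=\tau s^2$, $\tau\in I$. A solution in $M$ at least halves its height at each step, so $\Inv M$ stays at height $0$ and $M$ stays isolating. For $\tau=1$ pass to the selector $f'(z,s):=(f(z),s^2)$. By (ii),
\[
C_E(\Inv L,gr)=C_E(\Inv M,f').
\]

Let $P'$ and $P$ be weak index pairs for $g$ in $N'$ and for $f$ in $N$. Then $r^{-1}(P')$ and $P\times[0,\frac14]$ are weak index pairs for $gr$ in $L$ and for $f'$ in $M$. Their projections to $P'$ and $P$ induce homotopy equivalences of the quotients which commute with the index maps. This proves \eqref{eq:semi}.

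\emph{Step 2.} Let $p:A\to B$ be a pointed Vietoris map. Put $W_n:=A$ for $n<0$ and $W_n:=B$ for $n\ge0$. Let $W$ be the compact wedge of the $W_n$, $n\in\Z$, in which each neighbourhood of the base point contains almost all summands. Let $f:W\to W$ send $W_n$ to $W_{n+1}$, by $p$ for $n=-1$ and by the identity otherwise. Let $W'$ be the analogous wedge of copies of $B$, and let $g$ be its shift homeomorphism. Applying $p$ to the summands with $n<0$ gives $\rho:W\to W'$ with $\rho f=g\rho$. This map is Vietoris, because a compact wedge of acyclic sets is acyclic.

Attach $[0,2]$ at $0$ to the base points of $W$ and $W'$. Extend $\rho$ by the identity, and extend $f$ and $g$ by $t\mapsto\min(2t,2)$. Then $(W\vee I,\{1\})$ is a weak index pair in $W\vee I$. Collapsing $I$ is a homotopy equivalence which intertwines its index map with $f$. The same holds for $W'$. By Step 1, $E(f)$ is shift equivalent to the automorphism $E(g)$.

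\emph{Step 3.} Let $r,s,m$ realize this shift equivalence. The endomorphism $\delta:=sE(g)^{-m-1}r$ of $E(W)$ satisfies
\[
\delta E(f)^{m+1}=E(f)^m=E(f)^{m+1}\delta .
\]
Let $i_n:W_n\to W$ and $j_n:W\to W_n$ be the inclusions and projections. Then $i_0p=f^{m+1}i_{-m-1}$ and $pj_{-1}=j_mf^{m+1}$. Hence $v:=E(j_{-1})\,\delta\,E(i_0)$ satisfies
\[
vE(p)=E(j_{-1}f^mi_{-m-1})=\id,\qquad E(p)v=E(j_mf^mi_0)=\id .
\]
So $E(p)$ is invertible.
\end{proof}

The category of pointed compacta is essentially small, so it can be localized at the Vietoris maps. Every Vietoris functor factors through the localization functor $\mathcal U$.

\begin{cor}
The index $C_{\mathcal U}$ is a continuation invariant of systems. It determines $C_E$ for every homotopy functor $E$ satisfying Theorem~\ref{thm:main}{\rm(i)}.
\end{cor}

The extension itself involves no choice.

\begin{thm}\label{thm:uni}
Let $E$ be a Vietoris functor. Let $C$ be a function on isolated invariant sets of acyclic maps which is invariant under acyclic continuation, has property {\rm(iv)} of Theorem~\ref{thm:ind}, and equals $C_E$ on continuous maps. Then $C=C_E$.
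\end{thm}
\begin{proof}
Let $N$ isolate $S$ for an acyclic map $F$. Let $M\supset\hat X\cup X$ be the mapping cylinder of $\pi:\hat X\to X$, with retraction $r:M\to X$. The formulas
\[
G(z):=r^{-1}(F(r(z))),\quad G_0(z):=\pi^{-1}(F(r(z))),\quad G_1(z):=F(r(z))
\]
define acyclic maps of $M$. The set $r^{-1}(N)$ is isolating for $G$, and $G_0,G_1$ are selectors of $G$ with values in $\hat X$ and $X$, respectively. Moreover, $G_1|_X=F$, and $\sigma$ is a selector of $G_0|_{\hat X}$. Hence $C(S,F)=C(\hat S,\sigma)$, and \eqref{eq:hat} finishes the proof.
\end{proof}

\section{The Conley index with coefficients in a complex}\label{sec:K}
Let $K$ be a connected pointed CW complex. We write $C_K$ for the index of the functor $[-,K]$ of pointed homotopy classes. The complexes $K(\Z,n)$ give cohomology. We call $K$ \emph{truncated} if $\pi_nK=0$ for all large $n$.

We use the following standard facts \cite{MS}. Up to homotopy equivalence $K$ is an ANR. So we may assume that maps into $K$ extend from closed subsets of compacta to neighbourhoods, and have the homotopy extension property. A compactum $A$ is the inverse limit of a sequence of compact polyhedra $A_n$ with $\dim A_n\le\dim A$, connected if $A$ is. Free and pointed homotopy classes of maps $A\to K$ form the direct limits of those of maps $A_n\to K$. Consequently, the Postnikov truncation $K\to K_m$ induces bijections on these classes when $\dim A\le m$.

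\begin{df}
The \emph{elementary solvable} groups form the smallest class which contains the abelian groups and is closed under extensions and directed unions.
\end{df}

The following criterion is the solvable analogue of a chain condition of Wesolek and Williams \cite{WW}.

\begin{lm}\label{lm:chain}
A group fails to be elementary solvable if and only if it contains nontrivial finitely generated subgroups $G_0,G_1,\dots$ with $G_{n+1}\subset[G_n,G_n]$ for all $n$.
\end{lm}
\begin{proof}
Abelian groups have no such chain. A chain in a directed union lies in one of its members. A chain in an extension either projects to a chain in the quotient or has a tail in the kernel. So elementary solvable groups have no such chain.

Conversely, if a group is not elementary solvable, then neither is some finitely generated subgroup $G_0$, and then neither is $[G_0,G_0]$. Iterating, we obtain a chain.
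\end{proof}

\begin{lm}\label{lm:fibre}
Let $\pi_1K$ be elementary solvable and let $A$ be an acyclic compactum. If $K$ is truncated or $\dim A<\infty$, then every map $A\to K$ is null-homotopic.
\end{lm}
\begin{proof}
The second case reduces to the first by truncation. Write $A$ as the limit of connected polyhedra $A_n$. The groups $\tilde H^*(A_n)$ are finitely generated and have direct limit zero. Passing to a subsequence and using universal coefficients, we may assume that the bonding maps vanish on reduced integral homology and on reduced cohomology with all coefficients.

We may also assume that the given map comes from compatible maps $u_n:A_n\to K$. The finitely generated groups $G_n:=u_{n*}(\pi_1A_n)$ satisfy $G_{n+1}\subset[G_n,G_n]$. By Lemma~\ref{lm:chain} some $G_n$ is trivial, so $u_n$ lifts to the universal cover.

If $u_n$ lifts to the $(j-1)$-connected cover of $K$, $j\ge2$, the obstruction to lifting it to the $j$-connected cover lies in $H^j(A_n;\pi_jK)$. It vanishes on $A_{n+1}$. After finitely many steps we obtain a lift to a contractible space.
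\end{proof}

Homotopy versions of the Vietoris--Begle theorem are given in \cite{DK,Kr}. The one we need is proved by iterating the double mapping cylinder trick of \cite{DK}.

\begin{prop}\label{prop:viet}
If $K$ is truncated and $\pi_1K$ is elementary solvable, then $[-,K]$ is a Vietoris functor.
\end{prop}
\begin{proof}
Let $p:A\to B$ be a pointed Vietoris map. The fibrewise join of $A$ with a compactum $L$ is obtained from $A\sqcup(A\times L\times I)\sqcup(B\times L)$ by identifying $(a,l,0)$ with $a$ and $(a,l,1)$ with $(p(a),l)$. Let $S_j\subset D_j$ be the fibrewise joins with the sphere $S^{j-1}$ and the disc $D^j$. Thus $S_0=A$, and $D_0$ is the mapping cylinder. Write $S_j(C)$ and $D_j(C)$ for the parts over $C\subset B$. We prove by descending induction on $j\ge0$:
\begin{itemize}
\item[$(*_j)$] for each closed $C\subset B$, every map $S_j(C)\to K$ extends over $D_j(C)$.
\end{itemize}

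For large $j$ and any compactum $Y$, every map $Y\times S^{j-1}\to K$ extends over $Y\times D^j$. This follows from obstruction theory for polyhedra, and by passing to the limit in general. We obtain $D_j(C)$ from $S_j(C)$ by attaching first $C\times D^j$ and then $p^{-1}(C)\times(D^j\times I)$ along the boundaries of the discs. So $(*_j)$ holds for large $j$.

Assume $(*_{j+1})$. Two maps $D_j(C)\to K$ which agree on $S_j(C)$ form a map on $S_{j+1}(C)$, and this extends over $D_{j+1}(C)$. The inclusions of the two hemispheres in $D^{j+1}$ are homotopic relative to the equator. Hence the two maps are homotopic relative to $S_j(C)$.

Now let $u:S_j(C)\to K$ and $b\in C$. The set $S_j(\{b\})$ is the $j$-fold suspension of $p^{-1}(b)$, so it is acyclic, and $D_j(\{b\})$ is the cone over it. By Lemma~\ref{lm:fibre}, $u$ extends over $S_j(C)\cup D_j(\{b\})$. It therefore extends over $D_j(C_b)$ for a closed neighbourhood $C_b$ of $b$ in $C$.

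Extensions over $D_j(C')$ and $D_j(C'')$ are homotopic on $D_j(C'\cap C'')$ relative to $S_j(C'\cap C'')$. By homotopy extension we can change the second one, relative to $S_j(C'')$, so that they agree there. Gluing over a finite cover by the sets $C_b$ proves $(*_j)$.

It remains to deduce that $p^*:[B,K]\to[A,K]$ is bijective. By homotopy extension, a homotopy between pointed maps along which the base point traces a null-homotopic loop can be replaced by a pointed one. By $(*_0)$, a pointed map $u:A\to K$ is freely homotopic to some $vp$. Deforming $v$ backwards along the track of the base point, we get a pointed map $v'$ such that $u$ is pointed homotopic to $v'p$.

A pointed homotopy from $v_0p$ to $v_1p$ defines a map on $S_1$, which extends over $D_1$ by $(*_1)$. On $B\times D^1$ this gives a homotopy from $v_0$ to $v_1$. The track of the base point is null-homotopic, by means of the join of the base point of $A$ with $D^1$. So $v_0$ and $v_1$ are pointed homotopic.
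\end{proof}

\begin{thm}\label{thm:K}
The index $C_K$ of continuous maps extends to a continuation invariant of systems on finite-dimensional phase spaces if and only if $\pi_1K$ is elementary solvable. For truncated $K$ the same holds for arbitrary phase spaces.
\end{thm}
\begin{proof}
Let $\pi_1K$ be elementary solvable. For truncated $K$ apply Proposition~\ref{prop:viet} and Theorem~\ref{thm:ind}. For general $K$, if $\dim X\le m$, then $\dim P_1/P_2\le m$. Hence $C_K=C_{K_m}$ for continuous maps of $X$, and $C_{K_m}$ is the required extension.

Otherwise take a chain $G_n\subset\pi_1K$ from Lemma~\ref{lm:chain}. Choose finite wedges of circles $A_n$ and epimorphisms $\pi_1A_n\to G_n$. The inclusions $G_{n+1}\subset[G_n,G_n]$ lift to maps $A_{n+1}\to A_n$ which vanish on $H_1$. Their inverse limit $A$ is acyclic and $\dim A\le1$. The map $A\to A_0\to K$ is essential, since no $G_n$ is trivial.

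The identity of $A$ and a constant map are selectors of the acyclic map $x\mapsto A$, with isolating neighbourhood $A$. For the pair $(A,\emptyset)$ their index maps are the identity and a constant map of the set of free homotopy classes of maps $A\to K$. This set has at least two elements, so the index maps are not shift equivalent.
\end{proof}

\section{Construction of a single-valued model}\label{sec:model}
A nonempty compact subset of $\R^m$ is \emph{cell-like} if it is contractible in each of its neighbourhoods. Such sets are acyclic. \emph{Cell-like maps} are usc maps with cell-like values, and they give rise to \emph{cell-like continuation}. An \emph{$\varepsilon$-approximation} of a multivalued map is a continuous map whose graph lies in the $\varepsilon$-neighbourhood of its graph.

We use the following theorem of G\'orniewicz, Granas and Kryszewski \cite{GGK}. A cell-like map from a compact polyhedron to $\R^m$ has $\varepsilon$-approximations for every $\varepsilon>0$. Moreover, for each $\varepsilon$ there is $\delta>0$ such that any two $\delta$-approximations are homotopic through $\varepsilon$-approximations. For convex values, the cohomological counterpart of the next proposition appears in \cite{BMMP}.

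\begin{prop}\label{prop:cell}
Each class of cell-like continuation in $\R^m$ contains exactly one class of single-valued continuation.
\end{prop}
\begin{proof}
Let $N$ isolate $S$ for a cell-like map $G$. Take a cube $Y\supset N$ and the nearest point retraction $\kappa:\R^m\to Y$. Let $g$ be a sufficiently fine approximation of $G|_Y$. By Lemma~\ref{lm:stab}, $N$ is isolating for $g\kappa$, and $\Inv(N,g\kappa)$ lies in a prescribed neighbourhood of $S$. By the theorem just quoted, all sufficiently fine $g$ give the same single-valued continuation class $a(S,G)$.

This class does not depend on $N$, since two isolating neighbourhoods of $S$ have the same invariant part for fine $g$. It does not depend on $Y$ either. Indeed, fine approximations restrict to fine approximations on smaller cubes, and maps which agree on $N$ are joined by the linear homotopy. If $G$ is continuous, then $a(S,G)$ is its own class.

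For a cell-like homotopy $G_t$ and $t$ near $t_0$, the graph of $G_t|_Y$ lies in a prescribed neighbourhood of the graph of $G_{t_0}|_Y$. So sufficiently fine approximations of $G_t|_Y$ serve for $G_{t_0}$ as well. Hence $a$ is invariant under cell-like continuation, which proves uniqueness.

For existence, choose fine approximations $g_n$ such that $g_n$ and $g_{n+1}$ are homotopic through $\varepsilon_n$-approximations, where all $\varepsilon_n$ are small and $\varepsilon_n\to0$. Place these homotopies on the intervals $[\frac1{n+1},\frac1n]$, and put $G|_Y$ at $t=0$. The resulting map on $Y\times I$ has compact graph, so it is usc. Composed with $\kappa$, it continues $g_1\kappa$ to $G\kappa$. Finally, $G\circ((1-t)\kappa+t\id)$ continues $G\kappa$ to $G$.
\end{proof}

For an acyclic map $F$ of $\R^d$ define its \emph{suspension} on $\R^{d+1}$ by
\[
\Sigma F(x,t):=F(x)\times\{2t\}.
\]
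If $N$ isolates $S$, then $N\times[-1,1]$ isolates $\Sigma S:=S\times\{0\}$.

\begin{thm}\label{thm:model}
To every isolated invariant set $S$ of an acyclic map $F$ of $\R^d$ one can assign a single-valued continuation class $\mu(S,F)$ in $\R^{d+1}$ so that:
\begin{itemize}
\item[(i)] $(\Sigma S,\Sigma F)$ is related by acyclic continuation to the members of $\mu(S,F)$;
\item[(ii)] $\mu$ is invariant under acyclic continuation;
\item[(iii)] if $F$ is continuous, then $\mu(S,F)$ is the class of $(\Sigma S,\Sigma F)$.
\end{itemize}
\end{thm}
\begin{proof}
We enlarge the values of $\Sigma F$ and cap them off outside the isolating neighbourhood. Put
\begin{align*}
G^+(x,t)&:=\bigl(F(x)\times[2t,2t+2]\bigr)\cup\bigl(\conv F(x)\times\{2t+2\}\bigr)&&(t\ge0),\\
G^-(x,t)&:=\bigl(F(x)\times[2t-2,2t]\bigr)\cup\bigl(\conv F(x)\times\{2t-2\}\bigr)&&(t\le0).
\end{align*}
Let $G$ equal $G^+$ for $t>0$, $G^-$ for $t<0$, and $G^+\cup G^-$ for $t=0$. This map is usc, and $\Sigma F\subset G$.

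We claim that $G$ is cell-like. Each set $G^\pm(x,t)$ deformation retracts onto a convex set. For $t=0$ the value of $G$ is
\[
Z(A):=(A\times[-2,2])\cup(\conv A\times\{-2,2\}),\qquad A:=F(x).
\]
It is acyclic by the Mayer--Vietoris sequence. Write $A$ as a decreasing intersection of connected compact polyhedra $A_n$. Every neighbourhood of $Z(A)$ contains some $Z(A_n)$. This polyhedron has the homotopy type of the suspension of $A_n$, so it is simply connected. By Lemma~\ref{lm:fibre}, $Z(A)$ is contractible in $Z(A_n)$. The claim follows.

Along a solution of $G$, a nonzero coordinate $t$ at least doubles in absolute value at each step. So a solution in $N\times[-1,1]$ indexed by $\Z$ has $t\equiv0$, and its first coordinate is a solution of $F$. Thus $N\times[-1,1]$ isolates $\Sigma S$ for $G$.

Let $\mu(S,F)$ be the class given by Proposition~\ref{prop:cell} for $(\Sigma S,G)$. Since $\Sigma F$ is a selector of $G$, we get (i) and (iii). The same formulas turn acyclic homotopies into cell-like homotopies, which gives (ii).
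\end{proof}

Note that $G(\Sigma S)$ leaves $N\times[-1,1]$ when $S\ne\emptyset$. So the proof relies on the weak condition \eqref{eq:iso}, even if $S$ is strongly isolated.

\begin{cor}\label{cor:h}
The class $h_\Sigma(S,F):=h(\mu(S,F))$ is invariant under acyclic continuation and is represented by a self-map of a finite pointed complex. For a continuous map it is the suspension of $h(S,F)$. Its reduced cohomology is the cohomological index of $(S,F)$, shifted by one degree.
\end{cor}
\begin{proof}
The first sentence follows from Theorem~\ref{thm:model}(ii), the continuation property of $h$, and \cite[Theorem 3.7]{FR}, which provides polyhedral filtration pairs on manifolds. Let $P$ be a weak index pair for $F$, and put $J:=[-1,1]$. Then $(P_1\times J,\,P_2\times J\cup P_1\times\{-1,1\})$ is a weak index pair for $\Sigma F$. Up to homotopy, its two maps are the reduced suspensions of $p_P$ and $q_P$. The remaining claims follow from parts (iii) and (i) of Theorem~\ref{thm:model} and from Theorem~\ref{thm:ind}(ii).
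\end{proof}

\section{Examples}\label{sec:ex}
Let $R$ now denote the wedge of two circles, and let $\Phi=\pi_1R$ be the free group on $a,b$. Following Case and Chamberlin \cite{CC}, consider a pointed map $\theta:R\to R$ with $\theta(a)=[a,b]$ and $\theta(b)=[a^2,b^2]$. These elements do not commute, so $\theta$ is injective on $\Phi$. The infinite group $L_n:=\theta^n(\Phi)$ lies in the $n$th derived subgroup $\Phi^{(n)}$.

\begin{ex}\label{ex:waz}
Extend $\theta$ to the planar graph $R\vee[0,2]$ by $t\mapsto\min(2t,2)$. Compose it with a retraction of a compact neighbourhood of the graph, and extend the result to a map $f$ of $\R^2$. The preimage of $R\vee I$ under the retraction isolates a set $S\subset R$. By Theorem~\ref{thm:ind}(iv) and Step 2 in the proof of Theorem~\ref{thm:main}, $h(S,f)$ is represented by $\theta$. Since $\theta$ vanishes on $H_1$, its suspension is null-homotopic. So both the cohomological index and $h_\Sigma(S,f)$ are trivial.

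Now take the Vietoris functor $E:=\prod_n[-,K(\Phi/\Phi^{(n)},1)]$. If $C_E(S,f)$ were trivial, some $E(\theta^m)$ would be constant. Then $L_m\subset\bigcap_n\Phi^{(n)}=1$, which is false. Thus every isolated invariant set of a multivalued system related to $(S,f)$ by continuation is nonempty.
\end{ex}

Nonabelian indices also show when the suspension in Theorem~\ref{thm:model} is needed.

\begin{thm}\label{thm:many}
For $d\le2$, each class of acyclic continuation in $\R^d$ contains exactly one class of single-valued continuation. For $d\ge3$, there are continuum many isolated invariant sets of acyclic maps of $\R^d$ which have the same cohomological index and are pairwise unrelated by continuation. At most countably many of them continue to isolated invariant sets of continuous maps.
\end{thm}
\begin{proof}
An acyclic compactum in the line is a point or an interval. In the plane it is a nonseparating continuum, hence a decreasing intersection of discs. So Proposition~\ref{prop:cell} settles the case $d\le2$.

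Every isolated invariant set of a continuous map of $\R^d$ is isolated by a finite union of rational cubes. The map continues linearly to a nearby polynomial map with rational coefficients. So continuous maps fall into countably many classes, and it remains to construct the family for $d\ge3$.

\emph{Step 1. The maps.} Consider a sequence $\omega=(w_n)$ in $\Phi$ with $w_0=1$ and $w_{n+1}\in L_nw_n$, say $w_{n+1}=\theta^n(v_n)w_n$. Let $C$ be the inverse limit of copies of $R\vee I$, numbered by $n\ge0$. The bonding map into the $n$th copy is $\theta$ on $R$, and it sends $I$ along the loop $v_n$ followed by $I$. Then $C$ is acyclic and $\dim C\le1$. The points $0,1\in I$ define points $c_0,c_1\in C$. Let $\kappa:C\to R$ be the projection to the $0$th copy followed by the collapse of $I$. It factors through the $n$th copy, on which it is $\theta^n$ on $R$ and the loop $w_n$ on $I$.

Embed $Y:=Y_0\vee[0,2]$, where $Y_0:=R\vee S^2$, in $\R^d$ as a polyhedron. Form $Z$ from $Y$ by attaching $C$ at $c_0$ to the wedge point, and a second $2$-sphere at $c_1$. We use three maps.
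\begin{itemize}
\item The Vietoris map $\alpha:Z\to Y\vee S^2$ collapses $C$.
\item The map $\beta_0:Z\to Y$ is the identity on $Y$, equals $\kappa$ on $C$, and identifies the second sphere with the first.
\item The map $g:Y\to Y\vee S^2$ is the identity on $R$ and $t\mapsto\min(2t,2)$ on $[0,2]$. On the sphere it represents $(a+a^{-1}+b+b^{-1})\iota_1+\iota_2$ in $\pi_2(Y_0\vee S^2)$, where $\iota_1,\iota_2$ are the two spheres.
\end{itemize}

Take compact neighbourhoods $V_1,V_2,V_3$ of $Y$, each in the interior of the next, and a retraction $r:V_3\to Y$. By the Menger--N\"obeling theorem, embeddings are dense among the maps $C\to\R^d$. So there is $\beta:Z\to\Int V_1$, arbitrarily close to $\beta_0$, which equals $\beta_0$ on $Y$ and is injective on $C$. Put
\[
F_\omega(x):=\beta(\alpha^{-1}(g(r(x))))\quad\text{for }x\in\Int V_3,
\]
and let $F_\omega(x)$ be a fixed ball containing $V_3$ otherwise. The values are points, $\beta(C)$ and the ball, so $F_\omega$ is an acyclic map.

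\emph{Step 2. The index map.} Put $Y_1:=Y_0\vee I$, based at $1$, and $Z_1:=Z\setminus(1,2]$. We take $\beta$ so close to $\beta_0$ that on $Z_1$ the linear homotopy between them stays in $V_1\cap r^{-1}(Y_1)$. Let $N:=V_2\cap r^{-1}(Y_1)$. A solution starting at a point $x\in N$ with $r(x)\in(0,1]$ leaves $N$, and $F_\omega(N)\subset\Int V_1$. Hence $N$ isolates a set $S_\omega$, and
\[
P:=\bigl(V_1\cap r^{-1}(Y_1),\ V_1\cap r^{-1}(1)\bigr)
\]
is a weak index pair.

The graph of $F_\omega$ over $P_1$ is the pull-back of $\alpha$ along $gr$. So for a Vietoris functor $E$ we have $I_P=E(\beta)E(\alpha)^{-1}E(g)E(r)$, computed from
\[
P_1/P_2\xrightarrow{\ r\ }Y_1\xrightarrow{\ g\ }Y_1\vee S^2\xleftarrow{\ \alpha\ }Z_1\xrightarrow{\ \beta\ }P_1/P_2,
\]
where $g$ is followed by the collapse of $[1,2]$. Move $E(r)$ to the other end of the product, use $r\beta\simeq\beta_0$, and collapse $I$. This shows that $C_E(S_\omega,F_\omega)$ is represented by the endomorphism
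\[
\varphi_\omega:=E(\beta_0)E(\alpha)^{-1}E(g)
\]
of $E(Y_0)$. In cohomology it is the identity in degree $1$ and multiplication by $5$ in degree $2$, for every $\omega$.

\emph{Step 3. Numerical invariants.} Let $Q$ be a finite solvable group. For a pointed compactum $A$, let $A^0$ be the component of the base point. Pointed principal $Q$-bundles $A_\rho\to A^0$ are classified by $\rho\in[A^0,K(Q,1)]$ and have no nontrivial automorphisms. Hence pull-back makes
\[
E(A):=\bigoplus_\rho H^2(A_\rho;\Q)
\]
a contravariant functor. A Vietoris map restricts to a Vietoris map of the base point components. It induces a bijection on bundles by Proposition~\ref{prop:viet}, and Vietoris maps of their total spaces. So $E$ is a Vietoris functor.

The summands of $E(Y_0)$ are indexed by homomorphisms $\rho:\Phi\to Q$, and each is dual to $\Q[Q]$. Let $n$ be at least the derived length of $Q$, so that $\rho(L_n)=1$. The bundle induced over the $n$th copy of $R\vee I$ is then trivial. Its sheets, and hence those over $C$, join the fibres over $c_0$ and $c_1$ by the monodromy $\rho(w_n)$. Therefore $\varphi_\omega$ preserves each summand, and acts on it as the transpose of multiplication by $\rho(a+a^{-1}+b+b^{-1}+w_n)$.

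For $u\in\Phi$, let $t_{k,Q}(u)$ count the pairs $(\rho,W)$ in which $W$ is a word of length $k$ in the five letters $a,a^{-1},b,b^{-1},z$ and $\rho(W(u))=1$. Here $W(u)$ is obtained by substituting $u$ for $z$. The trace of $\varphi_\omega^k$ is $|Q|\,t_{k,Q}(w_n)$. Shift equivalence preserves the traces of positive powers. So $t_{k,Q}(w_n)$ is a continuation invariant of $(S_\omega,F_\omega)$ for $k\ge1$.

\emph{Step 4. Separation.} We claim that for all $u\in\Phi$ and $n\geq0$ there are $u'\in L_nu$, $k$ and $Q$ with $t_{k,Q}(u)\ne t_{k,Q}(u')$.

Let $k$ be the length of the word $u^{-1}z$. The free group has a bi-invariant total order, and a word containing $z$ is strictly increasing in $z$. So each such word takes the value $1$ at most once. As $L_n$ is infinite, there is $u'\in L_nu$ with $W(u')\ne1$ for all words $W$ of length $k$ containing $z$.

Take a prime $\ell>2\cdot5^k$. Since $\Phi$ is residually a finite $\ell$-group, some fully invariant subgroup $M\subset\Phi^\ell[\Phi,\Phi]$ of $\ell$-power index omits all these elements $W(u')$. Put $Q:=\Phi/M$. Every epimorphism $\Phi\to Q$ lifts to an endomorphism of $\Phi$, so its kernel contains $M$ and hence equals $M$. By the Burnside basis theorem, the proportion of epimorphisms among the $|Q|^2$ homomorphisms is $(1-\ell^{-1})(1-\ell^{-2})>1-2/\ell$.

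Thus the words containing $z$ contribute less than $5^k\cdot2|Q|^2/\ell<|Q|^2$ to $t_{k,Q}(u')$. The word $u^{-1}z$ alone contributes $|Q|^2$ to $t_{k,Q}(u)$. Words without $z$ contribute equally to both numbers. This proves the claim.

Given an initial segment $(w_0,\dots,w_n)$, apply the claim to $u=w_n$. Prolong the segment by repeating either $u$ or $u'$, until the last index exceeds both $n$ and the derived length of $Q$. By Step 3, two sequences beginning with these different prolongations give sets which are not related by continuation. Iterating, we obtain a binary tree whose branches give the required family.
\end{proof}

Acyclic compact polyhedra in $\R^3$ are contractible, since their regular neighbourhoods are bounded by $2$-spheres and are therefore balls. By Proposition~\ref{prop:cell} and Example~\ref{ex:mot}, the unsuspended index $h$ extends to a continuation invariant within the class of acyclic maps of $\R^d$ with polyhedral values if and only if $d\le3$. For arbitrary acyclic values it extends when $d\le2$ and does not extend when $d\ge4$. We do not know whether it extends when $d=3$.

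\end{document}
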